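\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lettered}{Theorem}
\renewcommand{\thelettered}{\Alph{lettered}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Short relations between random tree automorphisms]{Short relations between random automorphisms of the binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_n$ be the automorphism group of the binary rooted tree of height $n$. A conjecture recorded by Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag says that no nontrivial word of length at most $2^k$ is satisfied by random elements of $W_n$ more often than the power word $a^{2^k}$. We disprove it. We construct words in two letters, of length at most $2^{(0.487+o(1))n}$, which are satisfied with probability tending to $1$. A power word of this length is unlikely even to fix a prescribed leaf. As a consequence, a random Cayley graph of $W_n$ has girth at most $(\log|W_n|)^{0.488}$ with high probability, where the previous exponent was $0.7729\ldots$. The weaker conjecture that $a^{2^n}$ is a shortest law of $W_n$ remains open. We prove it for the laws that come from the dimension series, and we prove its analogue for unitriangular groups over $\FF_2$.
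\end{abstract}

\subjclass[2020]{Primary 20E08, 20P05; Secondary 05C25, 20F14}
\keywords{Random tree automorphism, Markov chain, girth, group law}
\maketitle

\section{Introduction}

Let $T_n$ be the tree whose vertices are the binary strings of length at most $n$, rooted at the empty string, and let $W_n=\operatorname{Aut}(T_n)$. This group has order $2^{2^n-1}$ and is a Sylow $2$-subgroup of the symmetric group on the $2^n$ leaves. For an element $w$ of a free group, write $|w|$ for its length. Substitute independent uniformly random elements of $W_n$ for the letters of $w$, and let $P_n(w)$ be the probability that the result is the identity. A nontrivial word with $P_n(w)=1$ is a \textbf{law} of $W_n$.

The obvious words to try are powers, and for these $P_n$ is well understood. Tur\'an asked for the typical order of an element of $W_n$. After work of P\'alfy and Szalay \cite{PS}, Ab\'ert and Vir\'ag (\cite{AV}, Theorem 1) proved that it is $2^{(\alpha+o(1))n}$ with probability tending to $1$. Here $\alpha=0.7729\ldots$ is the root in $(0,1)$ of
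$$\alpha\log_2\alpha+(1-\alpha)\log_2(1-\alpha)+\alpha=0.$$

General words arise in the study of random Cayley graphs. The \textbf{girth} of the Cayley graph defined by $g_1,\dots,g_d$ is the length of a shortest nontrivial relation between these elements. Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite{GHSSV} showed that for random elements of $W_n$ it is at least of order $\log\log|W_n|$ and at most $(\log|W_n|)^{\alpha+o(1)}$. Their upper bound is the order of one generator. They record the conjecture that the power word is the easiest word to satisfy, that is, $P_n(w)\leq P_n(a^{2^k})$ whenever $w\neq1$ and $|w|\leq 2^k$. A companion conjecture, due to Ab\'ert and Vir\'ag \cite{AV}, says that $W_n$ has no law shorter than $a^{2^n}$. See also (\cite{Bradford}, Question 10.3).

The purpose of this paper is to show that the first conjecture fails, and by an exponential margin. Our main results are the following.

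\begin{theorem}\label{main}
For all large $n$ there is a nontrivial word $w_n$ in two letters such that
$$|w_n|\leq n^{10}\,2^{0.487n}\qquad\text{and}\qquad P_n(w_n)\to1.$$
For $k=\lceil0.488n\rceil$ and $n$ large we have $|w_n|\leq2^k$, whereas $P_n(a^{2^k})\to0$. In fact, the probability that $a^{2^k}$ fixes a given leaf tends to $0$.
\end{theorem}

\begin{theorem}\label{girth}
Let $d\geq2$. With probability tending to $1$ as $n\to\infty$, the Cayley graph defined by $d$ independent uniformly random elements of $W_n$ has girth at most $(\log|W_n|)^{0.488}$.
\end{theorem}

The words are explicit. Along a path from the root, the cycle length of a random automorphism $a$ is a Markov chain, which doubles with probability $\frac12$ at each step. A typical leaf therefore lies in a cycle of length about $2^{n/2}$. Among exponentially many paths, however, one will have doubled much less often. We take an iterated commutator of exponentially many conjugates of a power of $a$, and show that a single slow path is enough to make it fix a given leaf. Further commutators then remove the few leaves that are still moved.

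These words are not claimed to be laws, and we do not settle the conjecture on laws. We can show, though, that for a large class of laws the power word is optimal. Let $D_m$ be the $m$th dimension subgroup modulo $2$ of a free group of finite rank (see Section 7). All nontrivial elements of $D_{2^{n-1}+1}$ are laws of $W_n$.

\begin{theorem}\label{laws}
Every nontrivial element of $D_{2^{n-1}+1}$ has length at least $2^n$. For $m\geq2$, the power word $a^{2^{\lceil\log_2m\rceil}}$ is a shortest law of the group of $m\times m$ upper unitriangular matrices over $\FF_2$.
\end{theorem}

Section 2 sets up the Markov chain and states the problem precisely. Section 3 collects the group theory that we need. In Section 4 we reach the exponent $\frac12$ by a short argument, and in Section 5 we pass below it for a single leaf. Theorems \ref{main} and \ref{girth} are proved in Section 6, and Theorem \ref{laws} in Section 7. Section 8 discusses what is left open.

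\section{The Markov chain and the main problem}

Groups act on the right. \textbf{Level} $t$ of $T_n$ is the set of strings of length $t$, and for a leaf $z$ we write $z_t$ for its ancestor on level $t$. An element $g\in W_n$ has a \textbf{label} $\varepsilon_g(y)\in\FF_2$ at each vertex $y$ that is not a leaf. It is defined by
$$(yi)g=(yg)\,(i+\varepsilon_g(y)),\qquad i\in\FF_2.$$
The labels determine $g$, and $g$ is uniformly random exactly when they are independent fair bits.

\begin{definition}
Let $C$ be a cycle of $g$ on level $t<n$. If $\sum_{y\in C}\varepsilon_g(y)=1$, the children of the vertices of $C$ form one cycle of length $2|C|$, and we say that $C$ \textbf{doubles}. Otherwise they form two cycles of length $|C|$, and we say that $C$ \textbf{splits}.
\end{definition}

The names are those of \cite{Goksel}. For random $g$, the resulting branching process of cycles was studied by Ab\'ert and Vir\'ag \cite{AV}. We need to follow it along paths that are themselves random.

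Let $a,b$ be independent uniformly random elements of $W_n$. We use the same symbols for the basis of the free group $F(a,b)$. Let $\cF_t$ be the $\sigma$-algebra generated by the action of $a$ and $b$ on level $t$. The labels on level $t$ and on all later levels are independent of $\cF_t$.

\begin{definition}
A random leaf $z$ is \textbf{adapted} if $z_t$ is $\cF_t$-measurable for every $t$. We define $X_t(z)$ by requiring that the cycle of $a$ through $z_t$ has length $2^{X_t(z)}$.
\end{definition}

If $v$ is a fixed leaf and $u$ is a fixed word, then $v\,u(a,b)$ is adapted. All the adapted leaves below are of this form. Observe that $a^{2^k}$ fixes $z_t$ if and only if $X_t(z)\leq k$. We write $B_D$ for a sum of $D$ independent fair bits.

\begin{lemma}\label{markov}
Let $0\leq s\leq t\leq n$, and let $z^1,\dots,z^l$ be adapted leaves. Condition on an atom of $\cF_s$ on which $z^1_s,\dots,z^l_s$ lie in distinct cycles of $a$. Then the variables $X_t(z^i)-X_s(z^i)$ are independent, and each is distributed as $B_{t-s}$.
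\end{lemma}

\begin{proof}
Let $s\leq j<t$. The cycles through $z^1_j,\dots,z^l_j$ are determined by $\cF_j$. They are disjoint, because they project to distinct cycles on level $s$. The increment $X_{j+1}(z^i)-X_j(z^i)$ is the sum modulo $2$ of the labels of $a$ on the $i$th cycle. Given $\cF_j$, these $l$ sums are independent fair bits.
\end{proof}

To apply this with $l>1$, we must know that different paths soon lie in different cycles.

\begin{lemma}\label{separate}
Let $z,z'$ be fixed leaves with $z_s\neq z'_s$, and let $s\leq t\leq n$. The probability that $z_t$ and $z'_t$ lie in the same cycle of $a$ is at most $(3/4)^{t-s}$.
\end{lemma}

\begin{proof}
Let $s\leq j<t$, and condition on $\cF_j$. Suppose that $z_j$ and $z'_j$ lie in one cycle $C$, so that $z'_j=z_ja^e$ with $0<e<|C|$. The sum of the labels on $C$ decides whether $C$ splits. The sum of the labels at $z_j,z_ja,\dots,z_ja^{e-1}$ decides whether $z_{j+1}a^e=z'_{j+1}$. These two sums are independent fair bits. So with probability $\frac14$ the cycle splits and $z_{j+1}a^e\neq z'_{j+1}$. In that case the two paths lie in different cycles on level $j+1$, and hence on all later levels.
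\end{proof}

We will use two standard estimates for $0\leq x<D/2$. The first is Hoeffding's inequality \cite{Hoeffding},
\begin{equation}\label{upper}
\PP(B_D\geq D/2+x)=\PP(B_D\leq D/2-x)\leq e^{-2x^2/D}.
\end{equation}
The second holds when $D/2-x$ is an integer:
\begin{equation}\label{lower}
\PP(B_D=D/2-x)\geq\frac1{D+1}\exp\left(-\frac{2x^2}{D(1-y^2)}\right),\qquad y=\frac{2x}{D}.
\end{equation}
It follows from $\binom Dj\geq e^{DH(j/D)}/(D+1)$, where $H$ is the entropy function in natural logarithms, together with
$$\log2-H\Big(\frac{1-y}2\Big)=\sum_{i\geq1}\frac{y^{2i}}{2i(2i-1)}\leq\frac{y^2}{2(1-y^2)}.$$

\begin{definition}
For a word $w$ in any number of letters, let $q_n(w)$ be the probability that a random value of $w$ in $W_n$ moves a given leaf.
\end{definition}

The distribution of this random value is invariant under conjugation, so $q_n(w)$ does not depend on the leaf. Both $q_n(w)$ and $1-P_n(w)$ are nondecreasing in $n$, and
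\begin{equation}\label{compare}
q_n(w)\leq1-P_n(w)\leq2^nq_n(w).
\end{equation}

\begin{example}\label{power}
Lemma \ref{markov} with $s=0$ and $l=1$ gives
$$P_n(a^{2^k})\leq1-q_n(a^{2^k})=\PP(B_n\leq k).$$
By \eqref{upper}, this is exponentially small in $n$ when $k=\lceil0.488n\rceil$.
\end{example}

The conjecture that we study is the following.

\begin{conjecture}[see \cite{GHSSV}]\label{conj}
If $w$ is a nontrivial word and $|w|\leq2^k$, then $P_n(w)\leq P_n(a^{2^k})$ for all $n$.
\end{conjecture}

One can ask the same question for a single leaf, with $1-q_n$ in place of $P_n$. In view of \eqref{compare}, Theorem \ref{main} refutes both versions.

\section{Preliminaries from group theory}

We write $[g,h]=ghg^{-1}h^{-1}$.

\begin{definition}
The \textbf{balanced commutators} are defined by $\delta_0(x_1)=x_1$ and
$$\delta_{r+1}(x_1,\dots,x_{2^{r+1}})=[\delta_r(x_1,\dots,x_{2^r}),\ \delta_r(x_{2^r+1},\dots,x_{2^{r+1}})].$$
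\end{definition}

The word $\delta_r$ is reduced of length $4^r$, and each letter occurs in it $2^r$ times, counting inverses. It becomes trivial when any one letter is deleted. These are the standard Brunnian words; see \cite{GG}. We use the deletion property in the following local form.

\begin{lemma}\label{delete}
Let $m=2^r$ and $1\leq i\leq m$. There are words $p_{i,1},\dots,p_{i,m}$ in $x_1,\dots,x_m$ with the following property. Let $g=(g_1,\dots,g_m)$ be permutations of a set, and let $v$ be a point. If $g_i$ fixes $v\,p_{i,j}(g)$ for $j=1,\dots,m$, then $\delta_r(g)$ fixes $v$.
\end{lemma}

\begin{proof}
Write $\delta_r=c_0x_i^{\pm1}c_1x_i^{\pm1}\cdots x_i^{\pm1}c_m$, where no $c_j$ involves $x_i$, and put $p_{i,j}=c_0\cdots c_{j-1}$. Apply the letters of $\delta_r(g)$ to $v$ one at a time. By induction on $j$, the $j$th factor $g_i^{\pm1}$ is applied to $v\,p_{i,j}(g)$, and does nothing. The final point is therefore $v\,(c_0\cdots c_m)(g)$, and $c_0\cdots c_m=1$.
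\end{proof}

The next lemma is the averaged form of the classical bound on the support of a commutator, which goes back to Bochert.

\begin{lemma}\label{amplify}
Let $u$ be a nontrivial word. Let $u^{(j)}$ be obtained by substituting into $\delta_j$ copies of $u$ written in $2^j$ disjoint alphabets. Then $u^{(j)}\neq1$, $|u^{(j)}|\leq4^j|u|$, and
$$1-P_n(u^{(j)})\leq2^n\,(3q_n(u))^{2^j}.$$
\end{lemma}

\begin{proof}
Only the inequality needs proof. Let $g,h$ be permutations, and let $S$ be the set of points moved by both. We claim that $[g,h]$ fixes $z$ if none of $z,zg,zh$ lies in $S$. This is clear if $g$ and $h$ both fix $z$. If only $g$ moves $z$, then $g$ also moves $zg$, so $h$ fixes both $z$ and $zg$, and the claim follows. The case where only $h$ moves $z$ is symmetric. Hence $[g,h]$ moves at most $3|S|$ points.

Now let $g,h$ be independent random values of $u^{(j)}$. The expected size of $S$ is $2^nq_n(u^{(j)})^2$, so $3q_n(u^{(j+1)})\leq(3q_n(u^{(j)}))^2$. Induction and \eqref{compare} finish the proof.
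\end{proof}

The remaining lemmas will let us return to two letters. For $g\in W_n$ and a vertex $y$ on level $t$, the \textbf{section} $g|_y\in W_{n-t}$ is defined by $(yz)g=(yg)(z\,g|_y)$. It satisfies $(gh)|_y=g|_y\,h|_{yg}$. Given $\cF_t$, the sections of $a$ and $b$ at the vertices of level $t$ are independent and uniform. The arguments for the next two lemmas are those of \cite{AV}.

\begin{lemma}\label{orbits}
The probability that $\langle a,b\rangle$ has an orbit of size less than $d$ on level $t$ is at most $d^2(11/16)^t$.
\end{lemma}

\begin{proof}
The children of the vertices of an orbit $O$ form either one orbit of size $2|O|$ or two orbits of size $|O|$. In the second case there is a function $f:O\to\FF_2$ with
$$\varepsilon_g(y)=f(y)+f(yg)\qquad\text{for all }y\in O\text{ and }g\in\{a,b\}.$$
Since $f$ and $f+1$ give the same labels, this has conditional probability at most $2^{|O|-1}/2^{2|O|}\leq\frac14$.

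Let $Z_t=\sum|O|^{-2}$, summed over the orbits on level $t$. Then $Z_0=1$, and
$$\mathbb{E}(Z_{t+1}\mid\cF_t)\leq\Big(\frac14\cdot2+\frac34\cdot\frac14\Big)Z_t=\frac{11}{16}Z_t.$$
An orbit of size less than $d$ forces $Z_t>d^{-2}$, so Markov's inequality gives the bound.
\end{proof}

\begin{lemma}\label{sections}
Let $H\leq F(a,b)$ have index between $d$ and $2^t$. There are $h_1,\dots,h_d\in H$, each of length less than $2^{t+1}$, which freely generate a free group and have the following property. Let $y$ be a vertex on level $t$, and condition on an atom of $\cF_t$ on which the stabilizer of $y$ in $F(a,b)$ is $H$. Then $h_1|_y,\dots,h_d|_y$ are independent uniform elements of $W_{n-t}$.
\end{lemma}

\begin{proof}
Choose a spanning tree in the Schreier graph of $H$. The number of edges outside the tree is $[F(a,b):H]+1$, and each of them gives a member of a free basis of $H$ of length less than $2^{t+1}$. Let $h_1,\dots,h_d$ be $d$ of these.

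On the given atom, the Schreier graph is the orbit of $y$, and its edges carry independent uniform sections. The section $h_i|_y$ is the product of these sections, or their inverses, along the loop $h_i$. This loop crosses its own non-tree edge once, and otherwise stays in the tree. So the $h_i|_y$ are independent and uniform even after conditioning on the sections on the tree.
\end{proof}

Finally, we need a version of the usual device for combining several words into one (see \cite{KT}, and \cite{BT}, Lemma 2.2). Let $K_t\leq F(a,b)$ be the intersection of the kernels of all homomorphisms to $W_t$. Since $W_t$ has exponent $2^t$, the group $K_t$ contains all $2^t$th powers.

\begin{lemma}\label{combine}
Let $u_1,\dots,u_M$ be nontrivial elements of $K_t$ of length at most $L$, where $L\geq2^t$. There is a nontrivial $w\in K_t$ with $|w|\leq(2M)^3L$ such that every homomorphism defined on $K_t$ which kills some $u_i$ also kills $w$.
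\end{lemma}

\begin{proof}
Let $g,h\in K_t$ be nontrivial. We claim that $[g,shs^{-1}]\neq1$ for some $s\in\{1,a^{2^t},b^{2^t}\}$. Otherwise the three conjugates of $h$ lie in the centralizer of $g$. In a free group this centralizer is cyclic and malnormal, so it would contain both $a^{2^t}$ and $b^{2^t}$, which is impossible.

If $|g|,|h|\leq L$, this commutator has length at most $8L$. As $s\in K_t$, it is killed by any homomorphism on $K_t$ that kills $g$ or $h$. Now repeat some of the $u_i$ so that their number is a power of $2$ less than $2M$, and combine them in pairs until one word is left.
\end{proof}

\section{Warm-up case: the exponent $\frac12$}

The order of a random element is determined by its longest cycles, and these cover very few leaves. This observation already disproves Conjecture \ref{conj}.

\begin{proposition}\label{warm}
For every $n\geq1$ there is a nontrivial word $w$ with $|w|\leq32n^2\,2^{n/2+\sqrt n}$ and $P_n(w)\geq1-2^{-n}$.
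\end{proposition}

\begin{proof}
Let $k=\lceil n/2+\sqrt n\rceil$ and $u=a^{2^k}$. By Example \ref{power} and Hoeffding's inequality, $q_n(u)\leq e^{-2}<\frac16$. Choose $j$ with $2n\leq2^j<4n$, and apply Lemma \ref{amplify}.
\end{proof}

By the theorem of Ab\'ert and Vir\'ag quoted in the introduction, a power word of this length is satisfied with probability tending to $0$. The argument cannot go below the exponent $\frac12$, because it starts from a power that already fixes most leaves. It also uses an unbounded number of letters. The next two sections remove these two limitations.

\section{Words that fix a given leaf}

\begin{lettered}\label{A}
There are constants $c,C>0$ such that for all large $n$ there is a nontrivial $u_n\in F(a,b)$ with
$$|u_n|\leq C\,2^{0.487n}\qquad\text{and}\qquad q_n(u_n)\leq2^{-cn}.$$
\end{lettered}

The proof occupies this section. Since $q_n$ is nondecreasing in $n$, we may round $n$ up and assume that $n=10000h$ for an integer $h$. We call a probability \textbf{negligible} if it is at most $e^{-c'h}$ for some $c'>0$ and all large $h$.

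\subsection{The construction}
Put
$$k=4810h,\qquad r=30h,\qquad m=2^r,\qquad\tau=9000h.$$
Since $30\log2=20.794\ldots$, we have
\begin{equation}\label{sizem}
e^{20.79h}\leq m\leq e^{20.8h}.
\end{equation}
Define
$$U_i=b^i\,a^{2^k}\,b^{-i}\quad(1\leq i\leq m),\qquad u_n=\delta_r(U_1,\dots,U_m).$$
The $U_i$ freely generate a free group, so $u_n\neq1$. Moreover,
$$|u_n|\leq4^r(2^k+2m)\leq3\cdot2^{4870h}=3\cdot2^{0.487n}.$$
For any leaf $z$ and any level $t$,
\begin{equation}\label{fix}
U_i\text{ fixes }z_t\iff X_t(zb^i)\leq k.
\end{equation}

Fix a leaf $v$. We will use two events, both of which belong to $\cF_\tau$:
\begin{align*}
\mathcal A&=\{X_\tau(vb^i)\leq k\text{ for all }i\in\{1,\dots,m\}\},\\
\mathcal B&=\{X_\tau(vb^i)\leq4200h\text{ for some }i\in\{1,\dots,m\}\}.
\end{align*}
The first says that every $U_i$ fixes $v_\tau$. The second says that one of the $m$ paths has doubled unusually seldom.

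\subsection{The first $\tau$ levels}

\begin{lemma}\label{eventA}
The probability that $\mathcal A$ fails is negligible.
\end{lemma}

\begin{proof}
By Lemma \ref{markov}, each $X_\tau(vb^i)$ is distributed as $B_{9000h}$. We have $k=4500h+310h$ and $2\cdot310^2/9000>21.3$. By \eqref{upper} and \eqref{sizem}, the probability is at most $me^{-21.3h}\leq e^{-h/2}$.
\end{proof}

The $m$ paths are dependent near the root, so we first let them separate. Call an index $i$ \textbf{good} if the following two conditions hold:
\begin{enumerate}
\item[(i)] $X_{150h}(vb^i)\leq76h$.
\item[(ii)] The cycle of $a$ through $(vb^i)_{150h}$ contains no $(vb^j)_{150h}$ with $1\leq j\leq m$ and $j\neq i$.
\end{enumerate}
The set of good indices is $\cF_{150h}$-measurable.

\begin{lemma}\label{good}
The probability that there are fewer than $m/2$ good indices is negligible.
\end{lemma}

\begin{proof}
Apply Lemma \ref{markov} to $b$ in place of $a$. The cycle of $b$ through $v_{75h}$ has length less than $m$ with probability
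$$\PP(B_{75h}<30h)\leq e^{-3h/2}.$$
Condition on a value of $b$ for which this cycle has length at least $m$. The leaves $vb,\dots,vb^m$ are then fixed and have distinct ancestors on level $75h$, while $a$ is still uniform.

For a given $i$, condition (i) fails with probability at most $e^{-h/75}$, by \eqref{upper}. By Lemma \ref{separate}, condition (ii) fails with probability at most
$$m\,(3/4)^{75h}\leq e^{-0.7h},$$
since $75\log(4/3)>21.5$. By Markov's inequality, more than half of the indices fail to be good with probability at most $2(e^{-h/75}+e^{-0.7h})$.
\end{proof}

\begin{lemma}\label{eventB}
The probability that $\mathcal B$ fails is negligible.
\end{lemma}

\begin{proof}
Condition on an atom of $\cF_{150h}$ with at least $m/2$ good indices. By (ii) and Lemma \ref{markov}, the increments
$$X_\tau(vb^i)-X_{150h}(vb^i),\qquad i\text{ good},$$
are independent copies of $B_{8850h}$. By (i), the event $\mathcal B$ holds as soon as one of them equals $4124h$.

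Apply \eqref{lower} with $D=8850h$ and $x=301h$. Here $y=602/8850$, so $1-y^2>0.995$, and $2x^2/D<20.48h$. Each increment therefore equals $4124h$ with probability at least $e^{-20.6h}/(8850h+1)$. By \eqref{sizem}, the probability that none does is at most
$$\exp\left(-\frac{e^{0.19h}}{2(8850h+1)}\right).$$
Together with Lemma \ref{good}, this proves the lemma.
\end{proof}

\subsection{The remaining levels}

\begin{proof}[Proof of Theorem \ref{A}]
Condition on an atom of $\cF_\tau$ contained in $\mathcal A\cap\mathcal B$. Fix an index $i$ with $X_\tau(vb^i)\leq4200h$ on this atom. With the words of Lemma \ref{delete}, put
$$z^j=v\,p_{i,j}(U_1,\dots,U_m),\qquad1\leq j\leq m.$$
By $\mathcal A$ and \eqref{fix}, all of $U_1,\dots,U_m$ fix $v_\tau$. Hence $z^j_\tau=v_\tau$, and
$$X_\tau(z^jb^i)=X_\tau(vb^i)\leq4200h\qquad\text{for every }j.$$
The leaf $z^jb^i$ is the image of $v$ under a fixed word, so it is adapted. Lemma \ref{markov} with $l=1$, together with \eqref{fix} and \eqref{upper}, shows that $U_i$ moves $z^j$ with conditional probability at most
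$$\PP(B_{1000h}>610h)\leq e^{-24.2h}.$$
Thus, outside an event of conditional probability at most $me^{-24.2h}\leq e^{-3h}$, the element $U_i$ fixes every $z^j$. In that case $u_n$ fixes $v$, by Lemma \ref{delete}. By Lemmas \ref{eventA} and \ref{eventB}, it follows that $q_n(u_n)$ is negligible.
\end{proof}

\section{Words that fix the whole tree}

\subsection{Reduction to two letters}

\begin{lettered}\label{B}
Let $u$ be a nontrivial word in $d$ letters. Let $t=\lfloor\log_2\log_2n\rfloor$, and suppose that $n\geq4$ and $2^t\geq d$. Then there is a nontrivial $w\in F(a,b)$ with $|w|\leq16n^9(\log_2n)^2|u|$ and
$$1-P_n(w)\leq d^2(11/16)^t+2^t(1-P_n(u)).$$
\end{lettered}

\begin{proof}
Let $\mathcal H$ be the set of subgroups of $F(a,b)$ of index at least $d$ which occur as the stabilizer of a vertex on level $t$, for some homomorphism $F(a,b)\to W_t$. This set is nonempty, because $W_t$ contains a $2^t$-cycle. Since $|W_t|\leq n$, we have $|\mathcal H|\leq2^t|W_t|^2\leq n^3$.

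For $H\in\mathcal H$, choose $h_1,\dots,h_d$ as in Lemma \ref{sections}, and set
$$u_H=u(h_1,\dots,h_d)^{2^t}.$$
This is a nontrivial element of $K_t$ of length at most $2\cdot4^t|u|$. Let $w$ be the word that Lemma \ref{combine} produces from all the $u_H$. Its length satisfies the stated bound, because $2^t\leq\log_2n$.

Now evaluate at random $a,b\in W_n$. By Lemma \ref{orbits}, all orbits on level $t$ have size at least $d$, except with probability at most $d^2(11/16)^t$. Condition on an atom of $\cF_t$ on which they do. Let $y$ be a vertex on level $t$, and let $H\in\mathcal H$ be its stabilizer. By Lemma \ref{sections},
$$\PP(u_H|_y\neq1\mid\cF_t)\leq1-P_{n-t}(u)\leq1-P_n(u).$$
All elements of $K_t$ act trivially on level $t$, so $g\mapsto g|_y$ is a homomorphism on $K_t$. Hence $w|_y=1$ whenever $u_H|_y=1$. If this holds for each of the $2^t$ vertices $y$, then $w$ acts trivially on $T_n$.
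\end{proof}

\subsection{The conjecture and the girth}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u_n$ and $c$ be as in Theorem \ref{A}, and fix $j$ with $2^jc\geq3$. By Lemma \ref{amplify}, for large $n$ we have
$$|u_n^{(j)}|\leq4^jC\,2^{0.487n}\qquad\text{and}\qquad1-P_n(u_n^{(j)})\leq2^{-n}.$$
The word $u_n^{(j)}$ has $d=2^{j+1}$ letters, and this number does not depend on $n$. Theorem \ref{B} gives a nontrivial $w_n\in F(a,b)$ with $|w_n|\leq n^{10}2^{0.487n}$ for large $n$, and with $P_n(w_n)\to1$. The assertions about $a^{2^k}$ were proved in Example \ref{power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{girth}]
With probability tending to $1$, the first two generators satisfy the relation $w_n$. Since $\log|W_n|=(2^n-1)\log2$, we have $|w_n|\leq(\log|W_n|)^{0.488}$ for large $n$.
\end{proof}

\section{From probable relations to laws}

Let $F$ be a free group on a finite set $Y$, and let $I$ be the augmentation ideal of $\FF_2[F]$. The \textbf{dimension subgroups modulo $2$} are $D_m=\{g\in F:g-1\in I^m\}$. They have finite index and trivial intersection, and $D_m/D_{m+1}$ is central and elementary abelian. For any group, the dimension subgroups are given in terms of the lower central series by
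\begin{equation}\label{lazard}
D_m=\prod_{i2^j\geq m}\gamma_i^{2^j}.
\end{equation}
See (\cite{DDMS}, Chapters 11 and 12) for these facts.

\begin{lettered}\label{C}
In every nontrivial element of $D_m$, some letter and its inverse occur at least $2^{\lceil\log_2m\rceil}$ times in total.
\end{lettered}

For comparison, Fox \cite{Fox} showed that a nontrivial element of $\gamma_m(F)\leq D_m$ has length at least $m/2$, and Malestein and Putman \cite{MP} improved this to $m$. Theorem \ref{C} concerns a single letter, whatever the rank of $F$. Both power words and balanced commutators attain its bound. Like those authors we use the free differential calculus, which we combine with a tower of double covers.

Refine the series $(D_m)$ to a chain of normal subgroups $F=N_0>N_1>\cdots$, each of index $2$ in the previous one. Choose $g_t\in N_{t-1}\setminus N_t$, and define $e_t$ by
$$D_{e_t+1}\leq N_t<N_{t-1}\leq D_{e_t}.$$
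Let $R_t=\FF_2[F/N_t]$, with augmentation ideal $I_t$. By \eqref{lazard}, the dimension subgroups of $F/N_t$ are the images of the $D_m$. Jennings' theorem \cite{Jennings} therefore says that the products
\begin{equation}\label{jennings}
(g_1-1)^{\eta_1}\cdots(g_t-1)^{\eta_t},\qquad\eta_i\in\{0,1\},\quad\sum\eta_ie_i\geq l,
\end{equation}
form a basis of $I_t^l$, for every $l\geq0$.

\begin{definition}
A vector $z=(z_x)\in R_t^Y$ is \textbf{closed} if $\sum_xz_x(x-1)=0$. For $z\neq0$ we put
$$\deg z=1+\max\{l:z_x\in I_t^l\text{ for all }x\},\qquad s(z)=\max_x|\operatorname{supp}z_x|.$$
\end{definition}

The closed vectors form the first homology, modulo $2$, of the Cayley graph of $F/N_t$, whose fundamental group is $N_t$. The class of $g\in N_t$ is the image of its vector of Fox derivatives $\partial_xg$. These are defined by $g-1=\sum_x(\partial_xg)(x-1)$. Since $I$ is a free left $\FF_2[F]$-module on the elements $x-1$, we have $\partial_xg\in I^{l-1}$ whenever $g\in D_l$. In particular,
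\begin{equation}\label{floor}
\deg z\geq e_{t+1}\qquad\text{for every nonzero closed }z\in R_t^Y.
\end{equation}

\begin{lemma}\label{support}
For every nonzero closed $z\in R_t^Y$ there is an integer $l\geq0$ with $\deg z\leq2^l\leq s(z)$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$ we have $\deg z=s(z)=1$. Let $t\geq1$, and let $\pi:R_t\to R_{t-1}$ be the projection. If $\pi(z)\neq0$, then $\deg z\leq\deg\pi(z)$ and $s(z)\geq s(\pi(z))$, and we are done.

Suppose that $\pi(z)=0$. The image of $g_t$ in $F/N_t$ is central of order $2$. So $\ker\pi$ is the ideal generated by $g_t-1$, and it is also the annihilator of $g_t-1$. Write $z=z'(g_t-1)$ and $\bar z=\pi(z')$. Then $\bar z$ is nonzero and closed. The support of $z_x$ is the full preimage of the support of $\bar z_x$, so $s(z)=2s(\bar z)$. By \eqref{jennings}, and then by \eqref{floor} for $R_{t-1}$,
$$\deg z=\deg\bar z+e_t\leq2\deg\bar z.$$
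The claim for $z$ now follows from the claim for $\bar z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $1\neq w\in D_m$, and choose $t$ with $w\in N_t\setminus N_{t+1}$. As $N_{t+1}$ has index $2$ in $N_t$, the homology class $z\in R_t^Y$ of $w$ is nonzero. It satisfies $\deg z\geq m$. Also $|\operatorname{supp}z_x|$ is at most the number of occurrences of $x^{\pm1}$ in $w$. Now apply Lemma \ref{support}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{laws}]
The first assertion is Theorem \ref{C} with $m=2^{n-1}+1$.

For the second, $a^{2^{\lceil\log_2m\rceil}}$ is a law of the unitriangular group. So it suffices to show that every law $w$ lies in $D_m$. If $w\notin D_m$, then the Magnus expansion of $w$ over $\FF_2$, given by $x\mapsto1+\xi_x$, contains a monomial $\xi_{x_1}\cdots\xi_{x_l}$ with $1\leq l<m$. Send each letter $x$ to the matrix $1+\sum_{j:x_j=x}E_{j,j+1}$. The $(1,l+1)$ entry of the image of $w$ is the coefficient of this monomial, so $w$ is not a law.
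\end{proof}

It remains to justify the remark in the introduction that $D_{2^{n-1}+1}$ vanishes on $W_n$. Let $i2^j>2^{n-1}$. If $j\geq n$, then all $2^j$th powers in $W_n$ are trivial. If $j<n$, then $i$ exceeds the nilpotency class $2^{n-j-1}$ of $W_{n-j}$ \cite{Kaloujnine}. So $\gamma_i(W_n)$ acts trivially on level $n-j$, and its exponent divides $2^j$. The remark now follows from \eqref{lazard}.

\section{Final remarks and questions}

We have not determined the girth of a random Cayley graph of $W_n$, and we have no reason to think that $0.487$ is the right exponent. Our construction selects a slow path only once, on level $\tau$. Selecting repeatedly may give shorter relations.

\begin{question}
Let $\rho_n$ be the girth of the Cayley graph defined by two random elements of $W_n$. Does $n^{-1}\log_2\rho_n$ converge in probability, and if so, to what limit?
\end{question}

Secondly, the conjecture of Ab\'ert and Vir\'ag on laws cannot be proved by counting the occurrences of a single letter, as in Theorem \ref{C}. Let
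$$u=a\,[a^{-2},(ab)^2]\,a^{-1}=bv,\qquad v=aba^2b^{-1}a^{-1}b^{-1}a^{-2}.$$
For any $a,b\in W_4$, the elements $u$ and $b^4$ act trivially on level $1$, and their sections there lie in $D_2(W_3)$. At least one of $a$, $b$, $ab$ also acts trivially on level $1$. If $a$ or $ab$ does, the sections of $u$ lie in $D_3(W_3)$. If $b$ does, the sections of $b^4$ lie in $D_4(W_3)$. In all cases the sections of $[u,b^4]$ lie in $D_5(W_3)=1$. So its conjugate $[v,b^4]$ is a law of $W_4$. This law has length $26$, but the two letters occur in it only $12$ and $14$ times, both fewer than $2^4$.

\end{document}
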